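# Exact Minimax Risk for Locally Private Averaging on Balls and Cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the average of $n$ vectors in $\mathbb R^d$ can be estimated under $\epsilon$-local differential privacy. The exact answer is known for unit vectors and, at high privacy, for bounded scalars. It has been open for the Euclidean ball and for the cube. For the ball in every dimension $d\ge4$, and all $\epsilon$ below an absolute constant, we construct an exactly minimax mechanism. Its outputs lie on two concentric spheres. For all $d\ge2$ and all $\epsilon$, we show that the risk on the ball exceeds the risk on the sphere by at most $10/d$. For the cube $[-1,1]^d$ with $d\ge2$ and $\epsilon\le0.88$, the minimax risk is $(d/t)\coth(t/d)-d$, where $t=\tanh(\epsilon/2)$. The lower bounds come from explicit dual solutions and apply to fully interactive protocols. They hold for every $n$ among unbiased estimators, and asymptotically among all estimators.

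## 1 Introduction

Suppose that $n$ users hold vectors $x_1,\dots,x_n$ in a compact set $\mathcal X\subset\mathbb R^d$, and that an analyst wants their average $\bar x$. A Markov kernel $Q$ is an $\epsilon$-locally differentially private ($\epsilon$-LDP) mechanism if $Q(\cdot|x)\le e^\epsilon Q(\cdot|x')$ for all $x,x'\in\mathcal X$. Throughout, we write
$$t=\frac{e^\epsilon-1}{e^\epsilon+1}.$$
Then $Q$ is $\epsilon$-LDP exactly when all the measures $Q(\cdot|x)$ have densities in $[1-t,1+t]$ with respect to one measure $\nu$. One can take for $\nu$ a multiple of their greatest lower bound.

In the simplest protocol, each user releases a vector $Z\sim Q(\cdot|x)$ with mean $x$, and the analyst averages the reports. The best such protocol has worst-case mean squared error $M(\mathcal X)/n$, where
$$M(\mathcal X)=\inf_Q\ \sup_{x\in\mathcal X}\mathbb E|Z-x|^2\qquad\text{subject to $Q$ being $\epsilon$-LDP and unbiased.}$$

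We also allow general protocols, with public randomness and with users who speak repeatedly in any order. Each message depends only on one user's input and on the past. Hence the transcript $T$ of an $\epsilon$-LDP protocol has a law of the form
$$\Pr(dT\mid x_1,\dots,x_n)=\prod_{i=1}^n q_i(T,x_i)\,\nu(dT),\qquad q_i(T,x)\le e^\epsilon q_i(T,x').\tag{1}$$
We take (1) as the definition of a fully interactive protocol. Let $\mathcal R_n$ be the infimum of
$$n\sup_{x_1,\dots,x_n}\mathbb E|\hat x(T)-\bar x|^2$$
over all such protocols and all estimators $\hat x$. Let $\mathcal R_n^{u}$ be the same infimum over unbiased estimators. Clearly $\mathcal R_n\le\mathcal R_n^u\le M(\mathcal X)$. We say that $\mathcal X$ has **exact risk** $V$ if
$$\mathcal R_n^u=M(\mathcal X)=V\ \text{ for every }n,\qquad\text{and}\qquad \lim_{n\to\infty}\mathcal R_n=V.$$

The standard domain is the Euclidean unit ball $\mathbb B^d$, which arises whenever gradients are clipped. To describe what is known for its boundary, let $\omega$ be uniform on the unit sphere and put
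$$U=\sqrt d\,\omega_1,\qquad J(s)=\mathbb E|U-s|,\qquad \mu=J(0).$$
Let $s_0$ be the unique solution of $s=tJ(s)$, and let $R=\sqrt d/s_0$. For a unit vector $x$, the PrivUnit mechanism releases $R\omega$, where $\omega$ is drawn with density proportional to $1+t\,\mathrm{sgn}(\sqrt d\langle\omega,x\rangle-s_0)$. Its variance $R^2-1$ is optimal on the sphere (Asi et al., 2022).

On the ball, any mechanism whose outputs have constant length is least accurate at $x=0$. So the length of the output should depend on the input too.

Our main contribution is that, at high privacy, two output lengths are exactly what is needed. Fix $0<\rho_1<\rho_2$ and $m_1,m_2>0$. For a unit vector $e$ and thresholds $s_1,s_2$, draw a pair $(j,\omega)$ with density
$$m_j\Big(1+t\,\mathrm{sgn}\big(\sqrt d\langle\omega,e\rangle-s_j\big)\Big),\quad j\in\{1,2\},\qquad\text{and release }Z=\sqrt d\,\rho_j\,\omega.\tag{2}$$
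A **two-shell mechanism** assigns to each $x$ a probability law of the form (2), or a mixture of such laws, with the same $\rho_j$ and $m_j$ for all $x$. It is automatically $\epsilon$-LDP. In our construction, a shorter input enlarges the favored cap on the inner shell and shrinks the one on the outer shell.

**Theorem 1.** *There is an absolute constant $\epsilon_0>0$ such that the following holds for all $d\ge4$ and $0<\epsilon\le\epsilon_0$. The ball $\mathbb B^d$ has exact risk $V$, given by (13) in terms of the solution of the nine scalar equations (8)–(12). A two-shell mechanism attains it, and every mechanism attaining $M(\mathbb B^d)$ takes its values on the same two spheres. For fixed $d$ and $\epsilon\to0$,*
$$V=R^2-1+\frac{b_d^2}{d}+o(1),\qquad b_d=\frac\mu2\,\max_{0<s\le\sqrt d}\ \frac{1-(1-s^2/d)^{d-1}}{\Pr(|U|\le s)}.$$

For large $d$ one has $b_d^2\approx0.171$. The next result shows that the gap between ball and sphere is $O(1/d)$ at every privacy level. By Theorem 1, this order cannot be improved. The proof is in Appendix A.1.

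**Theorem 2.** *For all $d\ge2$ and $\epsilon>0$, the unit sphere has exact risk $R^2-1$, and*
$$R^2-1\le M(\mathbb B^d)\le R^2-1+\frac{10}{d}.$$

For the cube we obtain a closed form. The argument covers every origin-symmetric convex body $\mathcal X$ with the following two properties.

- (a) There is a random unit vector $v$ with $\mathbb Evv^\top=I/d$ and $|\langle v,x\rangle|\le1$ for all $x\in\mathcal X$.
- (b) There is a random point $\zeta\in\mathcal X$ with $\mathbb E\zeta\zeta^\top=I$.

For $[-1,1]^d$, take a random coordinate vector $v$ and a random vertex $\zeta$. For the $\ell_1$ ball of radius $\sqrt d$, take $v$ uniform on $\{\pm d^{-1/2}\}^d$ and again a random vertex.

Put $\tau=t/d$. On input $x$, the mechanism has two steps.

1. Draw $v$, and independently draw $w$ uniformly from $[-\tau,\tau]$. Let $Y$ equal $\mathrm{sgn}(\langle v,x\rangle-\sinh w/\sinh\tau)$ with probability $(1+t)/2$, and its negative otherwise.
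2. Release $Z=v\,(\sinh w+Y\cosh w)/\sinh\tau$.

If $v$ and $w$ are public, each user sends only the bit $Y$.

**Theorem 3.** *Let $\mathcal X$ satisfy (a) and (b). If $t+2\tanh^2(t/d)\le\frac12$, then $\mathcal X$ has exact risk*
$$\frac dt\coth\frac td-d,$$
*and the mechanism above attains it.*

The condition holds for $\epsilon\le0.88$ when $d\ge2$, and for $\epsilon\le1$ when $d\ge4$. By scaling, the unit $\ell_1$ ball has exact risk $t^{-1}\coth(t/d)-1$ in the same range.

### 1.1 Related Literature

Local privacy goes back to Warner (1965) and was formalized by Evfimievski et al. (2003) and Kasiviswanathan et al. (2011). Duchi et al. (2018) found the minimax rates for means in balls and cubes. Their Euclidean mechanism first rounds the input to the sphere at random. Bhowmick et al. (2018) introduced PrivUnit and handled the length of the input by a separate private report. Rounding followed by PrivUnit gives $M(\mathbb B^d)\le R^2$, which leaves a gap of $1$ to the sphere. Duchi and Rogers (2019) proved lower bounds of the right order for interactive protocols. Joseph et al. (2019) showed that interaction can help for other tasks.

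Exact results are scarcer. Kairouz et al. (2016) reduced the design of optimal mechanisms on finite alphabets to a linear program. Asi et al. (2022) proved that PrivUnit is optimal on the sphere among non-interactive unbiased protocols. Kalinin and Steinberger (2025) showed that randomized response on a sign maximizes the Gaussian Fisher information at high privacy, by exhibiting a feasible point of the dual program. Our lower bounds also use explicit dual points.

Closest to our work is Park et al. (2026). For $\mathcal X=[-1,1]$ and $\epsilon\le0.712$ they prove $M=t^{-1}\coth t-1$, and they list $d$-dimensional balls and cubes as open. Earlier work on the interval includes the mechanisms of Wang et al. (2019) and the numerical bounds of Baek et al. (2026). The dual constraint (3) below is the vector form of the one in Park et al. The dithered threshold and the radial part of the prior in Theorem 3 are their scalar constructions, rescaled to $\tau=t/d$. What is new there is the proof of dual feasibility for all $z\in\mathbb R^d$.

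Our treatment of interaction uses conditional independence given the transcript, as in the Fisher information bounds of Barnes et al. (2020). Bias is handled by the integration by parts behind the van Trees inequality (Gill and Levit, 1995).

## 2 Proof of main results

### 2.1 A lower bound for interactive protocols

Let $\pi$ be a probability measure on $\mathcal X$. Let $\varphi:\mathcal X\to\mathbb R$ and $\psi:\mathcal X\to\mathbb R^d$ be bounded and measurable, with $\int\psi\,d\pi=0$. Put
$$\xi_z(x)=|z-x|^2-2\langle z-x,\psi(x)\rangle-\varphi(x).$$
We call $(\pi,\varphi,\psi)$ a *certificate* of value $\int\varphi\,d\pi$ if
$$G(z):=\int\big(\xi_z-t|\xi_z|\big)\,d\pi\ge0\qquad\text{for all }z\in\mathbb R^d.\tag{3}$$
In that case $\int q\,\xi_z\,d\pi\ge0$ for every positive function $q$ whose ratios are at most $e^\epsilon$. Indeed, a multiple of such a $q$ takes values in $[1-t,1+t]$.

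**Lemma 1.** *If there is a certificate of value $V$, then $\mathcal R_n^u\ge V$ for all $n$, and $\liminf_n\mathcal R_n\ge V$.*

*Proof.* Fix a protocol and an estimator with finite normalized risk $\mathcal R$. Draw $X_1,\dots,X_n$ independently from $\pi$. By (1), they remain independent given $T$, and $X_i$ has conditional law proportional to $q_i(T,\cdot)\pi$.

Put $a_i=\mathbb E[X_i|T]$ and $p_i=\mathbb E[\psi(X_i)|T]$. Applying (3) at $z=a_i+p_i$ gives
$$\mathbb E\big[\,|a_i-X_i|^2-2\langle a_i-X_i,\psi(X_i)\rangle\ \big|\ T\big]\ge|p_i|^2+\mathbb E[\varphi(X_i)|T].$$
Let $\mathcal E=n(\hat x-\bar X)$ and $\Psi=\sum_i\psi(X_i)$. Write $\mathcal E=\Delta+\sum_i(a_i-X_i)$, where $\Delta$ is a function of $T$. By conditional independence,
$$\mathbb E\big[|\mathcal E|^2-2\langle\mathcal E,\Psi\rangle\,\big|\,T\big]\ge|\Delta|^2-2\Big\langle\Delta,\sum_ip_i\Big\rangle+\sum_i|p_i|^2+\sum_i\mathbb E[\varphi(X_i)|T].$$
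The first three terms on the right sum to at least $-\sum_{i\ne j}\langle p_i,p_j\rangle$. For $i\ne j$ we have $\mathbb E\langle p_i,p_j\rangle=\mathbb E\langle\psi(X_i),\psi(X_j)\rangle=0$. Therefore
$$\mathbb E|\mathcal E|^2\ge nV+2\,\mathbb E\langle\mathcal E,\Psi\rangle.\tag{4}$$
The left side is at most $n\mathcal R$. For an unbiased estimator the last term vanishes, which proves the first claim.

For a general estimator, fix $\eta\in(0,1)$. Let $\Theta$ be a ball around $0\in\mathbb R^d$ on which $f_\theta=1+\langle\theta,\psi\rangle\ge1-\eta$. The map $y\mapsto y-t|y|$ is increasing and positively homogeneous. Hence
$$\big(f_\theta\pi,\ (1-\eta)\varphi/f_\theta,\ (1-\eta)\psi/f_\theta\big)$$
is a certificate of value $(1-\eta)V$. Since $\psi/f_\theta$ is the score of the family $f_\theta\pi$, inequality (4) for this certificate yields
$$n\mathcal R\ge(1-\eta)\big(nV+2\,\mathrm{div}_\theta\,\mathbb E_\theta\mathcal E\big).$$
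Integrate by parts against a fixed smooth density $\chi$ compactly supported in $\Theta$. As $|\mathbb E_\theta\mathcal E|\le\sqrt{n\mathcal R}$, we get
$$\mathcal R\ge(1-\eta)\big(V-2\|\nabla\chi\|_1\sqrt{\mathcal R/n}\big).$$
Let $n\to\infty$ and then $\eta\to0$. ∎

It therefore suffices to find an unbiased mechanism with variance at most $V$, together with a certificate of value $V$. Our certificates have symmetric $\pi$ and
$$\xi_z(x)=|z|^2-2\beta\langle z,x\rangle+\alpha,$$
where $\alpha$ and $\beta$ depend only on $|x|$. This has the required form, with $\psi(x)=(\beta-1)x$ and $\varphi(x)=-\xi_x(x)$.

### 2.2 Proof of Theorem 1

We write down the conditions under which a two-shell mechanism matches a certificate supported on two spheres. After rescaling, these conditions have a nondegenerate solution at $t=0$, which we continue to $t>0$. We then check the dual constraint at all $z$ and the variance at all $x$.

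#### 2.2.1 The limiting problem

To make $\epsilon_0$ independent of $d$, we let $d$ range over the compact space $\{4,5,\dots,\infty\}$. For $d=\infty$, the variable $U$ is standard normal.

Let $K(s)=\mathbb E[U\,\mathrm{sgn}(U-s)]$. Then $J'(s)=-\mathbb E\,\mathrm{sgn}(U-s)$, $K=J-sJ'$ and $K'=-sJ''$. Explicitly,
$$K(s)=\mu\Big(1-\frac{s^2}d\Big)_+^{\frac{d-1}2},\qquad J''(s)=\mu\Big(1-\frac1d\Big)\Big(1-\frac{s^2}d\Big)_+^{\frac{d-3}2}.$$
For $d=\infty$ both equal $\mu e^{-s^2/2}$. As $d\to\infty$, the function $J$ converges with all its derivatives on compact sets.

Define $I$ and $k$ on $[-1,1]$ by $I(J'(s))=K(s)$ and $k=1-I^2/\mu^2$. Then $I'(J'(s))=-s$. The function $I$ is even and is monotone on $[0,1]$, so it converges uniformly as $d\to\infty$.

**Lemma 2.** *The equation $uk'(u)=k(u)$ has a unique solution $u_*=J'(s_*)$ in $(0,1)$. Put $r_*=K(s_*)/\mu$, $b=r_*s_*$ and $P_*=b/u_*$. Then $b=b_d$, $k'(u_*)=2b/\mu$ and $\mu P_*\le1$. Moreover:*

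1. *The function $D_0(u)=k(u)-2bu/\mu$ is negative on $(0,1]\setminus\{u_*\}$, with $D_0'(0)<0$ and $D_0''(u_*)<0$.*
2. *The function $h_0(y)=y^2/2-P_*r_*\,(J(y/r_*)-\mu)$ is minimal exactly at $\pm b$, with $h_0(b)<0$ and $h_0''(\pm b)>0$.*

The proof is in Appendix A.2.

#### 2.2.2 A candidate certificate

Let $t>0$ and $d<\infty$. Given $A\in\mathbb R$, $B,C,P>0$ and $r\in(0,1)$, put
$$c=\frac Ct,\qquad \delta=\frac t{dC},\qquad \gamma=\frac P{dC}.$$
We will have $\gamma<1$. Let $\pi$ spread mass $\gamma$ uniformly on $\{|x|=r\}$ and mass $1-\gamma$ uniformly on $\{|x|=1\}$. Define
$$\xi_z(x)=|z|^2-2\langle z,x\rangle-dc^2\qquad\text{if }|x|=r,$$
$$(1-\gamma)\,\xi_z(x)=(1-\gamma)|z|^2-\frac{2B}{t\delta}\langle z,x\rangle+dc^2(1+2\delta A+\gamma)\qquad\text{if }|x|=1.$$

Write $z\ne0$ as $\sqrt d\,\rho\,\omega$ with $|\omega|=1$. Parametrize $\rho\in(0,\infty)$ by $y\in\mathbb R$ through
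$$\rho=c\,\lambda(y),\qquad\lambda(y)=\sqrt{1+\delta^2y^2}+\delta y.$$
Also set
$$H(y)=\frac{(1+\delta A)\,y^2}{1+\sqrt{1+\delta^2y^2}}-Ay,\qquad \sigma(y)=\frac tB\big(1+\delta A+\delta^2H(y)-\delta\gamma y\big).$$
We have $\lambda-\lambda^{-1}=2\delta y$ and $1+\delta A+\delta^2H=\frac12(\lambda+\lambda^{-1})+\delta A/\lambda$. Since $\rho/\delta=dc^2\lambda$, it follows that
$$|z|^2-dc^2=2\rho y,\qquad |z|^2+dc^2(1+2\delta A)=\frac{2\rho}\delta\big(1+\delta A+\delta^2H(y)\big).$$
With $U=\sqrt d\langle\omega,x/|x|\rangle$, we obtain
$$\xi_z=2\rho\,(y-rU)\ \text{ on }|x|=r,\qquad(1-\gamma)\,\xi_z=\frac{2\rho B}{t\delta}\,(\sigma(y)-U)\ \text{ on }|x|=1.\tag{5}$$
Using $t\gamma=\delta P$, we find $G(z)=(2\rho/\delta)\,g(y)$, where
$$g(y)=1+\delta A+\delta^2H(y)-BJ(\sigma(y))-\delta^2PrJ(y/r).$$
Finally, $\sigma(y)-\sigma(0)=\delta^2(tH(y)-Py)/B$. Hence $g(y)-g(0)=\delta^2h(y)$, with
$$h(y)=H(y)-\big(tH(y)-Py\big)\int_0^1J'\big((1-u)\sigma(0)+u\sigma(y)\big)\,du-Pr\big(J(y/r)-\mu\big).\tag{6}$$

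#### 2.2.3 Solving the matching equations

Take two shells $\rho_j=c\lambda_j$, where $\lambda_j=\lambda(y_j)$. Formula (2) defines a probability law when $\sum_jm_j(1-tJ'(s_j))=1$. In that case
$$\mathbb EZ=e\cdot C\sum_jm_j\lambda_jK(s_j),\qquad \mathbb E|Z|^2=\mathrm{const}-2C\sum_jm_j\lambda_jy_jJ'(s_j),\tag{7}$$
where the constant does not depend on the thresholds.

In view of (5), we use the thresholds $\sigma_j=\sigma(y_j)$ for $|x|=1$, and $y_j/r$ for $|x|=r$. We impose the following nine equations on $\vartheta=(A,B,C,P,r,y_1,y_2,m_1,m_2)$:
$$g(y_1)=0,\tag{8}$$
$$h(y_2)=h(y_1),\qquad h'(y_1)=0,\qquad h'(y_2)=0,\tag{9}$$
$$\sum_jm_j\big(1-tJ'(\sigma_j)\big)=1,\qquad\sum_jm_j\big(J'(y_j/r)-J'(\sigma_j)\big)=0,\tag{10}$$
$$C\sum_jm_j\lambda_jK(\sigma_j)=1,\qquad C\sum_jm_j\lambda_jK(y_j/r)=r,\tag{11}$$
$$2C\sum_jm_j\lambda_jy_j\big(J'(y_j/r)-J'(\sigma_j)\big)=1-r^2.\tag{12}$$
Equations (8) and (9) say that $G$ has double zeros on both shells. By (10) and (11), the two laws are probability measures with the correct means. By (12), they have the same variance
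$$V=d\sum_jm_j\rho_j^2\big(1-tJ'(\sigma_j)\big)-1.\tag{13}$$

The formulas for $\lambda,H,\sigma,g$ and $h$ remain meaningful at $t=0$ and at $d=\infty$. At $t=0$ they give $\lambda=1$, $\sigma=0$, $g=1-B\mu$ and
$$h(y)=y^2/2-Ay-Pr\big(J(y/r)-\mu\big).$$

**Lemma 3.** *At $t=0$, the point*
$$\vartheta_*=\big(0,\ \tfrac1\mu,\ \tfrac1\mu,\ P_*,\ r_*,\ -b,\ b,\ \tfrac12,\ \tfrac12\big)$$
*solves (8)–(12), and the Jacobian with respect to $\vartheta$ is nonsingular there.*

The proof is in Appendix A.3.

Fix $d_0\in\{4,\dots,\infty\}$. Near $\vartheta_*$, the equations evaluate $J$ only near $0$ and $\pm s_*$, where it is smooth. So the equations and their $\vartheta$-derivatives are jointly continuous in $(\vartheta,t,d)$. By the implicit function theorem, there is a locally unique solution $\vartheta(t,d)$ for $(t,d)$ near $(0,d_0)$, and it tends to $\vartheta_*$.

In the next two subsections, limits are taken as $(t,d)\to(0,d_0)$. The conclusions hold for all $t>0$ and finite $d$ in some neighborhood of $(0,d_0)$. Finitely many such neighborhoods cover $\{0\}\times\{4,\dots,\infty\}$, and this yields the absolute constant $\epsilon_0$. Note that $0<\gamma<1$ in such a neighborhood, because $\mu P_*\le1$ and $d\ge4$.

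#### 2.2.4 Dual feasibility

By (8), $g(y)=\delta^2\big(h(y)-h(y_1)\big)$. We show that $h(y)>h(y_1)$ unless $y\in\{y_1,y_2\}$.

First consider large $|y|$. Since $|J'|\le1$, formula (6) gives $h\ge H-t|H|-2P|y|$. Fix a large $L$. Eventually $\delta L\le1$, $|A|\le1$, $\delta\le\frac14$ and $t\le\frac12$. For $|y|\ge L$ we then have
$$H(y)\ge\frac34\cdot\frac{y^2}{2+\delta|y|}-|y|\ge\Big(\frac L4-1\Big)|y|,\qquad h(y)\ge\Big(\frac L8-\frac12-2P\Big)|y|>0.$$
On the other hand, $h(y_1)\to h_0(b)<0$.

On $[-L,L]$ we have $h\to h_0$ uniformly. Also $h''\to h_0''>0$ uniformly on small fixed intervals around $\pm b$. So $h$ is strictly convex on these intervals, and by (9) it has equal minima there at $y_1$ and $y_2$. On the rest of $[-L,L]$, Lemma 2(2) gives $h>h(y_1)$.

Finally, $G(0)=dc^2\big((1-t)(1+2\delta A)-2t\gamma\big)>0$. Thus $G\ge0$, with equality exactly on the two shells.

#### 2.2.5 Extending the mechanism to the whole ball

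We parametrize the thresholds by $u=J'(s_2)$, starting from $u_0=J'(\sigma_2)$. For (2) to have total mass one we need
$$J'(s_1)=J'(\sigma_1)-\frac{m_2}{m_1}(u-u_0).$$
Let $u_1$ be the largest $u\le1$ for which the right side is at least $-1$. Then $u_0\to0$ and $u_1\to1$.

By (7), the law with parameter $u\in[u_0,u_1]$ has mean $a(u)e$ and second moment $V+1-\Lambda(u-u_0)$, where
$$a(u)=C\sum_jm_j\lambda_jI(J'(s_j)),\qquad\Lambda=2Cm_2(\lambda_2y_2-\lambda_1y_1)\to\frac{2b}\mu.$$
Its variance is $V+D(u)$, with
$$D(u)=1-a(u)^2-\Lambda(u-u_0).$$

By (10)–(12), $D$ vanishes at $u_0$ and at $u_r=J'(y_2/r)$, and $u_r\to u_*$. Moreover $a'(u)=-Cm_2(\lambda_2s_2-\lambda_1s_1)$. At $u_r$ this equals $-\Lambda/(2r)$, while $a(u_r)=r$. Hence $D'(u_r)=0$.

Now $D\to D_0$ uniformly, and the convergence holds with two derivatives near $0$ and near $u_*$. By Lemma 2(1), $D$ is decreasing near $u_0$, concave near $u_r$, and negative elsewhere. So $D\le0$ on $[u_0,u_1]$.

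We can now define the mechanism. Let $e=x/|x|$, with $e$ arbitrary if $x=0$.

- For $|x|=1$ use $u_0$, and for $|x|=r$ use $u_r$.
- For any other $|x|\ge a(u_1)$, use the smallest $u$ with $a(u)=|x|$.
- For $|x|<a(u_1)$, mix the two laws with parameter $u_1$ and directions $\pm e$ so that the mean is $x$.

In the last case the variance is at most $V+1-\Lambda(u_1-u_0)$. This is less than $V$, because $D_0(1)<0$ means $2b/\mu>1$. Thus the mechanism is unbiased and has variance at most $V$ on all of $\mathbb B^d$.

#### 2.2.6 Identifying the risk

Let $X\sim\pi$, and let $Z$ come from any unbiased mechanism with density $q\in[1-t,1+t]$ with respect to $\nu$. Then
$$\mathbb E|Z-X|^2-\int\varphi\,d\pi=\iint q\,\xi_z\,d\pi\,d\nu\ge\int G\,d\nu.\tag{14}$$
For our mechanism, (5) shows that $q=1-t\,\mathrm{sgn}\,\xi_z$ on the support of $\pi$. Also $G=0$ on the two shells. So all terms in (14) vanish, and the certificate has value $V$. By Lemma 1, $V$ is the exact risk. For any other optimal mechanism, (14) forces $G=0$ almost everywhere, so its outputs lie on the same shells.

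It remains to expand $V$ for fixed $d$ as $t\to0$. Put $\Gamma(s)=tK(s)/(1-tJ'(s))$. Then
$$\Gamma(s_0)=s_0,\qquad\Gamma'(s)=\frac{tJ''(s)\,(tJ(s)-s)}{(1-tJ'(s))^2}=O(t|s-s_0|).$$
Both $\sigma_j$ and $s_0$ equal $t\mu+o(t)$, so $\Gamma(\sigma_j)=s_0(1+o(t^2))$.

The weights $w_j=m_j(1-tJ'(\sigma_j))$ sum to one and tend to $\frac12$. The first equation in (11) reads $\sum_jw_j\rho_j\Gamma(\sigma_j)=1$. Hence $(\sum_jw_j\rho_j)^2=s_0^{-2}+o(1)$. Since $\rho_2-\rho_1\to2b/d$,
$$V+1=d\Big(\sum_jw_j\rho_j\Big)^2+d\,w_1w_2(\rho_2-\rho_1)^2=R^2+\frac{b^2}d+o(1).\qquad∎$$

### 2.3 Proof of Theorem 3

In this subsection, $c=1/\sinh\tau$, $\theta=\tanh\tau$, $\varsigma=\operatorname{sech}\tau$ and $\kappa=\theta/t<1$.

#### 2.3.1 Variance of the mechanism

Write $x_v=\langle v,x\rangle\in[-1,1]$ and substitute $s=c\sinh w$. Then
$$\mathbb E[Z|v]=v\,\frac t{2\tau}\int_{-1}^1\mathrm{sgn}(x_v-s)\,ds=d\,x_v\,v,$$
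$$\mathbb E\big[|Z|^2\,\big|\,v\big]=c^2\,\mathbb E\cosh2w+\frac t\tau\int_{-1}^1s\,\mathrm{sgn}(x_v-s)\,ds=\frac{\coth\tau}\tau+d\,(x_v^2-1).$$
By (a), the mechanism is unbiased and has variance $\tau^{-1}\coth\tau-d$ at every $x$.

#### 2.3.2 The certificate

We may assume that $\zeta$ is symmetric. By (a), $|x|^2\le d$ on $\mathcal X$. So (b) forces $|\zeta|^2=d$ almost surely.

Let $\pi$ be the law of $S\zeta$, where $S$ is independent of $\zeta$. With probability $1-\kappa$ we take $S=1$. The remaining mass is given by $S=c\sinh w$, where $w$ has density $\operatorname{sech}^2w/(2t)$ on $(-\tau,\tau)$. Define
$$\xi_z(x)=|z|^2-2\langle z,x\rangle-c^2\qquad\text{if }|x|^2<d,$$
$$(1-\kappa)\,\xi_z(x)=(1-\kappa)|z|^2-2\kappa c^2\langle z,x\rangle+(1+\kappa)c^2\qquad\text{if }|x|^2=d.$$
The value is $-\int\xi_x(x)\,d\pi$. The part $|x|^2<d$ contributes
$$\kappa c^2+dc^2(\tau-\theta)/t=(1+\kappa)c^2-d\kappa c^2.$$
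The part $|x|^2=d$ contributes $2d\kappa c^2-(1-\kappa)d-(1+\kappa)c^2$. The total is $d\kappa(c^2+1)-d=\tau^{-1}\coth\tau-d$, as required.

#### 2.3.3 Dual feasibility

Fix $z$ and put
$$N=|z|^2+c^2=\int\xi_z\,d\pi,\qquad y=\frac{c^2-|z|^2}N,\qquad W=\frac{2c\,|\langle z,\zeta\rangle|}N.$$
Property (b) gives $y^2+\mathbb EW^2=1$. By the symmetry of $\zeta$ and $w$,
$$\frac tN\int|\xi_z|\,d\pi=\mathbb E\Big[\frac12\int_{-\tau}^\tau|y+W\sinh w|\operatorname{sech}^2w\,dw+\max(t+\theta y,\ \varsigma W)\Big].\tag{15}$$
We must show that this is at most $1$.

The function $y+W\sinh w$ is nondecreasing in $w$. So its absolute value equals its product with $\mathrm{sgn}(w-w_0)$, for some $w_0\in[-\tau,\tau]$. The first term in the bracket therefore equals $\alpha y+(\beta-\varsigma)W$, where $(\alpha,\beta)=(-\tanh w_0,\operatorname{sech}w_0)$.

The point $(\alpha,\beta)$ lies on the short arc of the unit circle between $(-\theta,\varsigma)$ and $(\theta,\varsigma)$. Hence its distance from $(-\theta,\varsigma)$ is at most $2\theta$. The whole bracket equals
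$$\max\big\{\alpha y+\beta W,\ \ t+(\alpha+\theta)y+(\beta-\varsigma)W\big\}.$$
Applying $\langle p,p'\rangle\le\frac12(|p|^2+|p'|^2)$ to each entry, we bound this by
$$\frac{y^2+W^2}2+\max\Big\{\frac12,\ t+2\theta^2\Big\}.$$
Under our hypothesis on $t$, the expectation of this bound is $1$. So (3) holds, and Lemma 1 finishes the proof. ∎

## 3 Discussion

We have determined the exact high-privacy risk of locally private averaging on Euclidean balls of dimension at least four, on cubes, and on $\ell_1$ balls. In each case one round of unbiased reports is optimal. Interaction does not improve the constant, and for large $n$ neither does bias. At every privacy level, allowing inputs inside the sphere costs only $O(1/d)$ in variance.

These results have limits. The constant $\epsilon_0$ comes from a compactness argument, and we have no numerical value for it. Theorem 1 excludes $d=2$ and $d=3$, because Lemma 2(2) needs the density of $U$ to decrease strictly in $|U|$. For these dimensions, and for larger $\epsilon$, we have only the bounds of Theorem 2. Exact optimal mechanisms for balls and cubes at low privacy remain open.

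## A Appendix

### A.1 Proof of Theorem 2

#### A.1.1 The sphere

PrivUnit is unbiased because $tK(s_0)=s_0(1-tJ'(s_0))$. Its variance is $R^2-1$.

For the lower bound, let $\pi$ be uniform on the sphere and let $\xi_z(x)=|z|^2-2R^2\langle z,x\rangle+R^2$. The value is $R^2-1$. For $z\ne0$, put
$$s=\frac{\sqrt d\,(|z|^2+R^2)}{2R^2|z|}\ge\frac{\sqrt d}R=s_0.$$
Then $G(z)=2R^2|z|\,d^{-1/2}\,(s-tJ(s))\ge0$, since $s-tJ(s)$ is increasing. Also $G(0)>0$. Lemma 1 gives the exact risk of the sphere and the lower bound for the ball.

#### A.1.2 Upper bound when $R\ge2$

Let $p=\Pr(U>s_0)$, $m=\mathbb E[\omega_1\mid U>s_0]<1$ and $N=1+t(2p-1)$. Unbiasedness of PrivUnit means $2tp/N=1/(Rm)$.

Define two radii by $R_1^2=R^2-2Rm$ and $pR_1+(1-p)R_2=R$. Let $\nu$ spread masses $p$ and $1-p$ uniformly on the spheres of radii $R_1$ and $R_2$.

For a unit vector $e$, let $Q_e$ have $\nu$-density $\big(1+t\,\mathrm{sgn}(\sqrt d\langle\omega,e\rangle-s_0)\big)/N$, where $\omega$ is the direction of the output. Its mean is $e$. Since $R-R_1\le2m$, its second moment satisfies
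$$F_1=R^2+\frac p{1-p}(R-R_1)^2\le R^2+\frac{4pm^2}{1-p}\le R^2+\frac4d.$$
The last step holds because $pm^2/(1-p)$ is the variance of $\mathbb E[\omega_1\mid\mathbf 1\{U>s_0\}]$, which is at most $\mathbb E\omega_1^2=1/d$.

Let $Q_0$ have density $(1+t)/N$ on the inner sphere and $(1-t)/N$ on the outer one. It is a centered probability measure with second moment
$$F_1-\frac{2tp}N(F_1-R_1^2)\le F_1-2.$$
For $x=re$ with $0\le r\le1$, use $rQ_e+(1-r)Q_0$. This mechanism is $\epsilon$-LDP and unbiased. Its variance is at most
$$F_1-2(1-r)-r^2\le F_1-1\le R^2-1+4/d.$$

#### A.1.3 Upper bound when $R<2$

Apply PrivUnit in dimension $d+1$ to $(x,\sqrt{1-|x|^2})$ and discard the last coordinate. This gives $M(\mathbb B^d)\le\tilde R^2-1$, where $\tilde R$ is the output radius in dimension $d+1$.

The first coordinate of a uniform unit vector in $\mathbb R^{d+1}$ has the law of $\ell\omega_1$. Here $\ell\in[0,1]$ is independent of $\omega_1$, and $\bar\ell:=\mathbb E\ell\ge\mathbb E\ell^2=d/(d+1)$. By Jensen's inequality,
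$$t\,\mathbb E\big|\ell\omega_1-\bar\ell/R\big|\ge\bar\ell\;t\,\mathbb E|\omega_1-1/R|=\bar\ell/R.$$
The number $1/\tilde R$ is the zero of the increasing function $s-t\,\mathbb E|\ell\omega_1-s|$. Hence $\tilde R\le R/\bar\ell\le R(1+1/d)$, and
$$\tilde R^2-R^2\le\frac{4(2d+1)}{d^2}\le\frac{10}d.\qquad∎$$

### A.2 Proof of Lemma 2

With $u=J'(s)$ and $0\le s<\sqrt d$, we have
$$k'(u)=\frac{2sK(s)}{\mu^2},\qquad(sK)'=K-s^2J''=\frac{1-s^2}{1-1/d}\,J''(s).$$
So $k''>0$ for $s<1$ and $k''<0$ for $s>1$. Also $k(0)=k'(0)=0$, $k(1)=1$ and $k'(1-)=0$.

The function $uk'-k$ has derivative $uk''$. It therefore rises from $0$ and then falls strictly to $-1$. So it has a unique zero $u_*$ in $(0,1)$, and $s_*>1$. It follows that $u_*$ is the unique maximizer of $k(u)/u$ on $(0,1]$, with maximum $k'(u_*)=2b/\mu$. This proves $b=b_d$ and part (1).

Since $d\ge4$, the function $J'$ is concave on $[0,\infty)$ and strictly concave on $[0,\sqrt d)$. Hence $h_0'(y)=y-P_*J'(y/r_*)$ is convex on $[0,\infty)$ and strictly convex on $[0,b]$. It vanishes at $0$ and at $b$. So it is negative on $(0,b)$, positive beyond $b$, and has positive derivative at $b$. As $h_0$ is even and $h_0(0)=0$, part (2) follows.

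Finally, $sK(s)$ is largest at $s=1$, so
$$\mu b=s_*K(s_*)\le K(1)=J''(1)\le J'(1)\le u_*.$$
This gives $\mu P_*\le1$. ∎

### A.3 Proof of Lemma 3

Set $t=0$. At $\vartheta_*$, equations (8), (10) and (11) are immediate, and (9) follows from Lemma 2(2). Equation (12) reads $2bu_*/\mu=1-r_*^2$, which is $u_*k'(u_*)=k(u_*)$.

Let $\dot\vartheta$ lie in the kernel of the Jacobian. We show in turn that its components vanish.

1. Equation (8) is $B\mu=1$, so $\dot B=0$.
2. The first equations of (10) and (11) are $m_1+m_2=1$ and $C\mu(m_1+m_2)=1$. So $\dot m_1+\dot m_2=0$ and $\dot C=0$.
3. Consider $h(y_2)-h(y_1)$. Its derivatives in $y_1$ and $y_2$ vanish because $h_0'(\pm b)=0$. Its derivatives in $P$ and $r$ vanish because $J$ is even. What remains is $-2b\dot A=0$, so $\dot A=0$.
4. Consider $h'(y_1)+h'(y_2)$. Its derivatives in $P$ and $r$ cancel by oddness. So $h_0''(b)(\dot y_1+\dot y_2)=0$, and $\dot y_1=-\dot y_2$.
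5. The second equation of (10) now gives $(\dot m_2-\dot m_1)u_*=0$. So $\dot m_1=\dot m_2=0$.
6. Hence $\dot\vartheta$ is tangent to the set where $y_2=-y_1=rs$, $m_1=m_2=\frac12$ and $C=1/\mu$. On this set, the second equation of (11) is $r=K(s)/\mu$. Substituting it into (12) gives $uk'(u)-k(u)=0$, with $u=J'(s)$. The derivative of the left side in $s$ is $u_*k''(u_*)J''(s_*)\ne0$. So $\dot s=\dot r=0$, and $\dot y_1=\dot y_2=0$.
7. The equation $h'(y_2)=0$ then gives $\dot P\,u_*=0$.

Thus $\dot\vartheta=0$. ∎
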